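\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\Sym}{Sym}

\title{Algebraic equivalence of special surfaces on Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

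\begin{document}

\begin{abstract}
A net $g^2_d$ on a curve determines two special surfaces in the Prym variety of an \'etale double cover. Arap gave a sufficient condition for their algebraic equivalence, whose main hypothesis is that the Brill-Noether number is positive. We prove the converse in every degree and genus: for a very general plane curve with non-positive Brill-Noether number, the two surfaces are not algebraically equivalent, even up to torsion, and their classes are not tautological.
\end{abstract}

\maketitle

\section{Introduction.}

For a complex abelian variety $X$ of dimension $p$, write $A(X)$ for the ring of cycles with $\Q$-coefficients modulo algebraic equivalence. Its Beauville component $A^l(X)_{(t)}$ is the subspace of $A^l(X)$ on which $k_*$ acts as $k^{2(p-l)+t}$ for all integers $k$, see [Be86a].

Let $\pi\colon\tC\ra C$ be a connected \'etale double cover of a smooth curve of genus $g$, with Prym variety $P$ and Abel-Prym map $\psi\colon\tC\ra P$. The divisors on $\tC$ lying over a complete $g^r_d$ on $C$ fall into two families. Their images $V_0$ and $V_1$, translated into $P$ and taken as cycles, are the \emph{special subvarieties}. They have the same cohomology class when $0<2r<d<2g$, [Be82]. Arap introduced the tautological ring $\mathscr{T}\subset A(P)$, which is spanned by the Pontryagin products of the Beauville components of $[\psi(\tC)]$, and showed that it contains $[V_0]+[V_1]$. His main theorem states that $V_0$ and $V_1$ are algebraically equivalent, and hence tautological, if the Brill-Noether number $\rho(g,r,d)$ is positive and $W^r_d(C)$ is reduced of that dimension, [Ar, Secs.~3 and 4].

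The classical examples in which $V_0$ and $V_1$ are not equivalent have $d-2r=1$ and are detected by the Abel-Jacobi map. Trigonal curves lead to the Ceresa cycle, see [Ar, Sec.~3]. Plane quintics lead to the cycle $F-F^-$, where $F$ is the Fano surface of a cubic threefold, see [GK, CNP]. Cycles of Beauville degree at least two are invisible to the Abel-Jacobi map. The closest earlier results on such cycles are those of Fakhruddin [Fa], on generic abelian varieties, and of Voisin [Vo], on $1$-cycles on Jacobians of smooth plane curves. In this article we settle the question for special surfaces.

\begin{theorem}\label{main}
Let $d\ge5$ and $d-2\le g\le\binom{d-1}{2}$. Let $C$ be the normalization of a very general irreducible nodal plane curve of degree $d$ and genus $g$, and let $\tC\ra C$ be any connected \'etale double cover. For the special surfaces $V_0,V_1$ associated to the net of lines, the following are equivalent:
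\begin{enumerate}
\item $\rho(g,2,d)>0$;
\item $V_0$ and $V_1$ are algebraically equivalent;
\item $[V_0]$ belongs to the tautological ring $\mathscr{T}$.
\end{enumerate}
More precisely, if $\rho(g,2,d)\le0$, then $([V_0]-[V_1])_{(d-4)}\notin\mathscr{T}$.
\end{theorem}

When $\rho=0$ the curve has general moduli, and its nets are permuted transitively by monodromy, [EH]. We obtain:

\begin{corollary}
Let $\tC\ra C$ be a very general connected \'etale double cover of a curve of genus $3b$, where $b\ge2$. For each $g^2_{2b+2}$ on $C$, the special surfaces are not algebraically equivalent, and their difference has a non-tautological component in $A^{3b-3}(P)_{(2b-2)}$.
\end{corollary}

The proof splits lines off the plane curve until a quintic is left. In Section \ref{SecRes} we attach a Hodge class to $V_0-V_1$ and define its residues, which are analogous to the singularities of normal functions of [GG]. In Section \ref{SecMain} we treat lines attached at two points. The residue of an algebraically trivial class need not be algebraically trivial, but a connectedness theorem shows that, up to trivial classes, it is a sum of classes that deform away from the plane curves. In Section \ref{SecThree} we treat lines attached at three points, and finish with a theorem of Collino, Naranjo and Pirola on the Fano cycle.

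\begin{remark}
It is natural to ask whether $\rho=0$ forces $V_0$ and $V_1$ to be inequivalent on a very general curve for every $r$. We do not prove this for $r\ge3$. Section \ref{SecThree} uses the fact that the line through two general points of a plane curve meets it again.
\end{remark}

\subsection*{Notation and conventions}
A \emph{Prym curve} is a curve with a connected \'etale double cover. The covering involution is $\iota$, and $\eta$ is the anti-invariant summand of $\pi_*\Q$. A \emph{generic} curve in a family is the fiber over a geometric generic point. By the usual countability argument, it suffices to prove Theorem \ref{main} for generic curves. We often omit Tate twists.

$S_{g,d}$ is the Severi variety of irreducible nodal plane curves of degree $d$ and genus $g$. It is irreducible of dimension $3d+g-1$, [Ha]. The nodes of any nodal plane curve can be smoothed independently (Severi's theorem). In the range of Theorem \ref{main}, the net on the generic curve is complete and $S_{g,d}$ has $\min\{3g-3,\,3d+g-9\}$ moduli, [Se]. We identify a nodal plane curve with its normalization. Note that $\rho(g,2,d)=3d-2g-6$.

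\section{Hodge classes and their residues.}\label{SecRes}

\subsection{Hodge classes of a Prym curve}\label{Hodge}
Let $f\colon\mathcal{C}\ra U$ be a family of smooth Prym curves over a smooth variety. Then $H=R^1f_*\eta$ is a polarized variation of weight one, and the other $R^if_*\eta$ vanish. We use the following standard facts, see [Sa]. The group $H^s(U,\wedge^jH)$ has weights $\ge s+j$, and its part of weight $s+j$ is polarizable. Restriction to the complement of a divisor is surjective on this part, with kernel spanned by Gysin images from a desingularization of the divisor.

Let $\cH^{s,j}(U)$ be the space of Hodge classes in the part of weight $s+j$, and let $\cH(U)=\bigoplus\cH^{s,j}(U)$. By semisimplicity, such classes extend from dense open subsets. For a Prym curve $C$ over an algebraically closed field $K\supset\mathbb{C}$, let $\cH(C/K)$ be the direct limit of $\cH(U)$ over all spreads of $C$ with $\mathbb{C}(U)\subset K$. Classes over a smooth $K$-variety are defined in the same way.

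\begin{definition}
A class in $\cH(C/K)$ is
\begin{itemize}
\item \emph{trivial}, if it is a sum of differences $a(z_1)-a(z_0)$, where $z_0,z_1$ are points of a smooth connected $K$-curve and $a$ is a class for the constant family $C$ over that curve;
\item \emph{movable}, if it is the value at a $K$-point of a class in $\cH(B)$, where $B$ is smooth and connected and carries a family of smooth Prym curves with more moduli than $C$;
\item \emph{universal}, if it is the value of a class defined compatibly on all families of smooth Prym curves of the same genus;
\item \emph{negligible}, if it is a linear combination of classes of these three kinds.
\end{itemize}
\end{definition}

Here the number of moduli of $C$ is the transcendence degree of its moduli point. Let $\cG(C)$ be the quotient of $\cH(C/K)$ by the trivial classes. It does not change when $K$ is enlarged, because a class over a smooth connected $K$-variety is congruent to its value at any $K$-point.

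A point $x\in\tC(K)$ has a class $h_x\in\cH^{1,1}(C/K)$, and $h_{\iota x}=-h_x$. Since $\tC$ is connected, the product or contraction of any class with $h_x$ is trivial.

Suppose that $C$ is a plane curve of degree $d$. The preimage of the net in $\tC^d$ has two halves $Z_0,Z_1$, which are exchanged by the involution of any one factor. Integration along the fibers gives a class
$$e(C)=\int_{Z_0-Z_1}h_{x_1}\cdots h_{x_d}\ \in\ \cH^{d-4,d}(C/K).$$
Up to a non-zero factor it is the cohomology class of $Z_0-Z_1$.

Let $h$ be the canonical class in the first cohomology of the relative Prym variety with coefficients in $H$, so that $k^*h=kh$. The map $z\mapsto\int_zh^d$ from $A^{p-2}(P)$ to $\cG(C)$ kills the components of Beauville degree different from $d-4$. It sends tautological classes to universal ones, because $x\mapsto2(x-\iota x)$ is a canonical map $\tC\ra P$. It sends $[V_0]-[V_1]$ to a non-zero multiple of $e(C)$. Indeed, $h$ pulls back to a multiple of $\sum h_{x_i}$ on $\tC^d$, and $h_{x_1}\cdots h_{x_d}$ is the only monomial of degree $d$ that is odd in each variable. Thus the last assertion of Theorem \ref{main} follows from:
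\begin{equation}\label{goal}
e(C)\text{ is not the sum of a trivial class and a universal class.}
\end{equation}

\subsection{Leading terms}\label{Leading}
For vectors $u,v$ of a symplectic space, let $\partial_u$ be the contraction with $u$, and put
$$[uv]=u\wedge\partial_v+v\wedge\partial_u.$$
This is the action of $\Sym^2=\mathfrak{sp}$ on the exterior algebra.

Let $B$ be a smooth variety with a simple normal crossing divisor $\Delta$ and a family of nodal Prym curves, smooth outside $\Delta$. Let $b\in B(K)$. In all our cases, the normalization of the fiber over $b$ has one component $C'$ over which the cover is connected, and its other components are rational. Let $T_b$ be the $\Q$-vector space with basis the loops $w_i$ around the branches of $\Delta$ at $b$, and let $\tau_i$ be the dual basis. For a function $t$ with divisor supported in $\Delta$, let $w(t)$ be its winding number along $w\in T_b$.

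The limit $\bH$ of $H$ at $b$ has the weight filtration $0\subset I\subset I^\perp\subset\bH$, where $I$ is spanned by the vanishing cycles. The graded pieces are $I$, $H'=H^1(C',\eta)$ and $I^*$. We have the logarithm of monodromy $N\colon T_b\ra\Sym^2I$, and the extension class $\alpha\in\cH^{1,1}(C'/K)\otimes I$ of $I^\perp$. Put
$$E_b=\cH(C'/K)\otimes\wedge T_b^*\otimes\wedge(I\oplus I^*),\qquad D=D_N+D_\alpha.$$
Here $D_N=\sum\tau_i\wedge N(w_i)$, and $D_\alpha$ is the cup product with $\alpha$, whose coefficients act through the operators $[uv]$. Give $T_b^*$ and $I^*$ \emph{height} $1$, and give $I$ height $-1$. Then $D$ lowers the height by one.

We call $\sigma\in T_b\otimes I^*$ a \emph{cycle} if it lies in the kernel of the map $w\otimes\omega\mapsto N(w)\omega$. For $\gamma\in E_b$, let $\res_\sigma\gamma$ be the pairing of $\sigma$ with the component of $\gamma$ in $\cH(C'/K)\otimes T_b^*\otimes I$. Let $\spe\gamma$ be the component of $\gamma$ in $\cH(C'/K)\otimes1\otimes1$. Both maps kill the image of $D_N$ and send the image of $D_\alpha$ to trivial classes.

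\begin{lemma}\label{ltlemma}
Each $a\in\cH(B\setminus\Delta)$ has a \emph{leading term} $\lt_ba$, which is a cohomology class of height zero of $(E_b,D)$. Hence $\res_\sigma a$ and $\spe a$ are defined in $\cG(C')$, and even in $\cH(C'/K)$ if $\alpha=0$. They have the following properties.
\begin{enumerate}
\item[(a)] Leading terms commute with pull-back along morphisms $B'\ra B$ that send $B'\setminus\Delta'$ into $B\setminus\Delta$.
\item[(b)] Let $Z\ra B$ be a smooth connected $K$-variety along which $\dim I$ is constant. Let $\zeta$ be its generic point, let $z\in Z(K)$, and let $\sigma\in T_\zeta\otimes I^*\subset T_z\otimes I^*$ be a cycle. Then $\res_\sigma a$ at $z$ is the value at $z$ of an extension of $\res_\sigma a$ at $\zeta$, modulo trivial classes. The same holds for $\spe a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Spread $b$ to a map from a smooth variety $\Sigma$ to an open stratum of $\Delta$, such that $I$ and the normal bundles are trivial on $\Sigma$. Restriction to the torus bundle over $\Sigma$ is a morphism of mixed Hodge structures, [Sa],
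$$H^s(B\setminus\Delta,\wedge^jH)\ra H^s(\Sigma,\cK),\qquad\cK=(\wedge T_b^*\otimes\wedge^j\bH,\,D_N),$$
where $T_b^*$ has type $(1,1)$. Filter $\cK$ by the subcomplexes
$$\cK_m=\bigoplus_q\wedge^qT_b^*\otimes W_{j+m-q}(\wedge^j\bH).$$
The $m$-th graded piece is the part of height $m$. It has zero differential, and its cohomology in degree $s$ has weights $\ge s+j+m$. The first differential of the spectral sequence is $D$. Therefore a class of weight $s+j$ comes from a class of that weight in $H^s(\Sigma,\cK_0)$, which gives a $D$-cocycle of height zero. This cocycle is unique up to coboundaries, because the higher differentials come from groups of larger weight. By semisimplicity we may work throughout with Hodge classes. This defines $\lt_ba$.

In de Rham terms, $\tau_i$ is the logarithmic differential of a local equation. A morphism, or a change of local equations, changes the $\tau_i$ by a linear substitution and by $1$-forms on $\Sigma$. The latter have lower height. This proves (a).

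For (b), use a flag of subvarieties to reduce to the case where $z$ is the generic point of a divisor of $Z$. Represent $a$ off this divisor by a form with values in $\cK_0$. The class of its height zero part extends over $Z$, so after adding a coboundary we may take that part to be smooth on $Z$. On the circle bundle around the divisor the form is then $a'+\tau'\wedge a''$, where $\tau'$ is the angular form, $a'$ has height $\le0$ and $a''$ has height $\le-1$. Hence $\lt_za$ is the restriction of $\lt_\zeta a$ plus a multiple of $\tau'$, and neither $\res_\sigma$ nor $\spe$ sees the second term.
\end{proof}

\subsection{Attaching a line}\label{Line}
Let $C'$ be a generic curve of $S_{g',d-1}$ with a connected \'etale double cover, and let $\ell$ be a generic line. Let $\nu=2$ or $3$. Choose $\nu$ points of $C'\cap\ell$ and lifts $x_1,\ldots,x_\nu\in\tC'$. Smoothing these nodes and preserving the others, we obtain a smooth branch $S$ of the closure of $S_{g,d}$, where $g=g'+\nu-1$. The smoothing parameters $t_1,\ldots,t_\nu$ are part of a coordinate system on $S$.

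Normalize the preserved nodes. Attach one copy of $\ell$ to $\tC'$ at the points $x_i$ and another at the points $\iota x_i$. This defines a cover of the special fiber, and hence of the generic curve $C$ of $S$. Up to non-zero constants, we have
\begin{equation}\label{data}
I=\Big(\bigoplus\Q\phi_i\Big)\Big/\Q\sum\phi_i,\qquad N(w)=\sum w(t_i)[\phi_i\phi_i],\qquad\alpha=\sum h_{x_i}\otimes\phi_i.
\end{equation}
Since $\tau_1\otimes\phi_1\notin D_N(I^*)$, there is a cycle $\sigma$ that pairs non-trivially with $\tau_1\otimes\phi_1$. We fix one. For $\nu=2$ it is $(w_1-w_2)\otimes\omega$, where $\omega$ spans $I^*$.

\begin{lemma}\label{reslemma}
\begin{enumerate}
\item[(a)] $\res_\sigma e(C)$ is a non-zero multiple of $e(C')$ in $\cG(C')$.
\item[(b)] Suppose instead that $C$ degenerates to a curve $C'\in S_{g',d}$ with more nodes, and that the cover is \'etale at the new nodes and connected over the normalization. Then $\spe e(C)=\pm e(C')$ in $\cG(C')$.
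\end{enumerate}
\end{lemma}

\begin{proof}
Let $C^\circ\subset C'$ be the complement of the points where the special fiber is singular, and let $H^\circ=H^1(C^\circ,\eta)$. It is an extension of a sum of copies of $\Q(-1)$ by $H'$, with extension classes of the form $h_x$.

For (a), put $\bL=\wedge^{d-1}H^\circ$. Its lowest weight piece is $\wedge^{d-1}H'$. The construction of leading terms applies to $\bH\otimes\bL$, again with an ambiguity by trivial classes, and it is compatible with the map $\wedge^d\bH\ra\bH\otimes\bL$. So we may compute the residue from the class of $Z_0-Z_1$ on $C\times(C^\circ)^{d-1}$.

This class extends to the special fiber $C_0=C'\cup\ell$. There the cycle consists of the divisors cut by the lines that miss the $\nu$ nodes, with the first point on $\ell$. We have $H^0(C_0,\eta)=0$, $H^1(C_0,\eta)=I^\perp$ and $H^2(C_0,\eta)=H^2(\ell)$. Let $y$ be a section through a smooth point of $C_0$ on $\ell$. Then our class is a non-zero multiple of $h_y\otimes e(C')$, plus a class from $H^{d-4}(\Sigma,I^\perp\otimes\bL)$. The leading term of the latter does not involve $T_b^*$. By the Picard-Lefschetz formula, applied to a path that leaves $\ell$ through the first node, the component of $\lt_bh_y$ in $T_b^*\otimes I$ is a non-zero multiple of $\tau_1\otimes\phi_1$. This proves (a).

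For (b), use the map $\wedge^d\bH\ra\wedge^dH^\circ$ in the same way. On $(C^\circ)^d$, the limit of the cycle of $C$ is the cycle of $C'$.
\end{proof}

\section{Algebraic equivalence of special surfaces.}\label{SecMain}

\subsection{Main result}
We first note that the positive direction needs no hypothesis on the curve.

\begin{proposition}\label{positive}
If $\rho(g,r,d)>0$, then the special subvarieties of any complete $g^r_d$ with $0<2r<d<2g$ are algebraically equivalent.
\end{proposition}

\begin{proof}
The variety $W^r_d(C)$ is a degeneracy locus of a map $E\ra F$ of vector bundles on $\mathrm{Pic}^d(C)$ with $E^*\otimes F$ ample. On an irreducible projective variety, such a locus is connected if its expected dimension is positive, [FL]. Ampleness is preserved by finite pull-back. So we may apply this on the connected double cover of $\mathrm{Pic}^d(C)$ that parametrizes the components of the fibers of the norm map. The preimage of $W^r_d(C)$ is connected, and hence so is the induced cover of the variety $G^r_d(C)$ of linear series. As in Izadi's argument in [Ar, Sec.~3], $V_0$ and $V_1$ belong, up to translation, to one family of cycles over this cover.
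\end{proof}

The converse rests on the next three statements.

\begin{proposition}\label{two}
In Section \ref{Line}, let $\nu=2$, $d\ge6$ and $\rho(g,2,d)\le0$. If $e(C)$ is negligible, then so is $e(C')$.
\end{proposition}

\begin{proposition}\label{three}
For every $k\ge0$, the generic curve $C_k$ of $S_{2k+6,\,k+5}$ has a cover for which $e(C_k)$ is not negligible.
\end{proposition}

\begin{lemma}\label{monodromy}
If $6\le d\le g\le2d-5$, then under the monodromy of $S_{g,d}$ every non-zero element of $H_1(C,\mathbb{F}_2)$ is conjugate to one vanishing cycle of a node.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Since $[V_0]+[V_1]\in\mathscr{T}$, and by Proposition \ref{positive}, it remains to prove \eqref{goal} when $\rho\le0$. In this case $g\ge d$, with equality only for $d=5,6$. We first show that $e(C)$ is not negligible when $g\le2d-5$.

If $g\ge d+1$, put $k=g-d-1$. Start from $C_k$ and attach $2d-4-g$ lines in succession, each at two points. Propositions \ref{three} and \ref{two} give the claim for one cover of $C$, and Lemma \ref{monodromy} gives it for all covers.

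If $g=d=5$, the curve is trigonal and $P$ is the Jacobian of a generic curve of genus $4$, [Re]. The surface $V_0$ has minimal class, [Be82], so it is a translate of $\pm W_2$, [Ra]. Since $d$ is odd, $V_1$ is a translate of $-V_0$. By [Ce], $e(C)$ has a non-zero component in the primitive part of $\wedge^3H\simeq\wedge^5H$. That component vanishes for trivial classes. It vanishes for movable and universal classes by Nori's theorem [No, 7.5]: a normal function with these coefficients on a variety dominating $\mathcal{A}_4$ is torsion. The case $g=d=6$ now follows from Proposition \ref{two} and Lemma \ref{monodromy}.

Finally, let $g>2d-5$. Among the vanishing cycles in $H_1(C,\mathbb{F}_2)$ of the degenerations to $S_{g-1,d}$, there are two disjoint triples $\{u,v,u+v\}$ with $u\cdot v=1$. This is classical for smooth quintics. For $d\ge6$ it follows from Lemma \ref{monodromy}, because the vanishing cycles of $S_{2d-5,d}$ lift to $S_{g,d}$ by the independence of nodes. One of the two triples does not contain the class of the cover, and some member of that triple is orthogonal to this class. In the corresponding degeneration, the cover stays \'etale and is connected over the normalization.

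Repeating this, we reach a generic curve $C'$ of $S_{2d-5,d}$, and $\spe e(C)=\pm e(C')$. By Lemma \ref{ltlemma}, $\spe$ sends trivial classes to trivial classes, since two points of a connected curve specialize into one connected fiber of a proper model. It sends universal classes to movable classes, since the boundary stratum of the moduli space contains all normalizations and $\rho(2d-5,2,d)<0$. As $e(C')$ is not negligible, \eqref{goal} follows.
\end{proof}

\subsection{Lines attached at two points}

\begin{proof}[Proof of Proposition \ref{two}]
The curve $C$ has $\mu=3d+g-9$ moduli, and $C'$ has $\mu-4$. So the stable curves $C'/(x_1\sim x_2)$ form a locus of dimension $\mu-2$. Let $M$ be an \'etale chart of the moduli stack of Prym curves at the generic point of this locus, such that the boundary is a smooth divisor $\{t=0\}$. Choose $\mu-2$ functions on $M$ that are algebraically independent on the locus, and regard them as constants. We then work over an algebraically closed field $K$, and the locus becomes a point $o\in M$. For topological arguments we identify $K$ with $\mathbb{C}$.

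A slice of $S$ transversal to the $\mathrm{PGL}_3$-orbits becomes a smooth surface germ, still denoted by $S$. It has coordinates $t_1,t_2$, and $t=t_1t_2$ up to a unit. Neither axis is contracted to $o$, because $S_{g-1,d}$ has $\min\{3g-6,\mu-1\}>\mu-4$ moduli. The last inequality uses $\rho\le0$.

\medskip

Let $\Lambda$ be the quotient of $\cH(C'/K)$ by the negligible classes. Let $B\ra M$ be a smooth $K$-variety on which $\Delta_B=\{t=0\}$ has simple normal crossings. Let $B_o$ be the preimage of $o$, and let $a\in\cH(B\setminus\Delta_B)$. For $b\in\Delta_B$ and $w,w'\in T_b$ with $w(t)=w'(t)=1$, put
$$c_b(w,w')=\res_{(w-w')\otimes\omega}a\in\Lambda\ \text{ if }b\in B_o,\qquad c_b(w,w')=0\ \text{ if }b\notin B_o.$$
Take for $w,w'$ the normalized loops around two components of $\Delta_B$. By Lemma \ref{ltlemma}(b), $c_b(w,w')$ is locally constant on their intersection. To see this at the frontier of $B_o$, consider a curve in the intersection that passes through $b\in B_o$ and is not contained in $B_o$. Along it the nodal curve has more than $\mu-2$ moduli, so its normalization has more than $\mu-4$. Hence the residue at $b$ is movable.

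Thus the $c_b$ glue the trivial $\Lambda$-torsors on the components of $\Delta_B$ to a torsor $\cP(a)$ on $\Delta_B$, with a distinguished section over $\Delta_B\setminus B_o$. Each $w\in T_b$ with $w(t)=1$ gives a point of the fiber at $b$, and two such points differ by $c_b(w,w')$. So the construction is additive in $a$, and it commutes with pull-back by Lemma \ref{ltlemma}(a). Say that $a$ is \emph{split} along a connected component of $B_o$ if the distinguished section extends across that component.

By Lemma \ref{reslemma}, $e(C)$ is split on $S$ if and only if $e(C')$ is negligible. This may be tested on a smooth surface $E$ that is proper and generically finite over $S$, along any connected component of $E_o$. Indeed, $\Delta_E$ is connected near that component and contains curves dominating both axes. It is therefore enough to show that each of the three kinds of negligible classes is split on a suitable $E$. A universal class comes from $M$, where $\Delta_M$ is smooth, so it is split.

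\medskip

A movable class is pulled back from some $B$ that is proper over $M$, with image of dimension at least $3$. Replace $B$ by the relevant connected component of the preimage of a small neighborhood of $o$. Then $B$ and $\Delta_B$ both retract onto $B_o$, so $\cP(a)$ extends to $B$. Its structure group reduces to the finitely generated subgroup $\Lambda_0\subset\Lambda$ spanned by the gluing data.

For $n\ge1$, let $\tilde B$ be a connected component of the associated $\Lambda_0/n\Lambda_0$-torsor that meets the distinguished section. The Stein factorization of $\tilde B\ra M$ is a normal germ of dimension at least $3$. By Grothendieck's connectedness theorem [SGA2, XIII, 2.1], a principal divisor in such a germ remains connected when the closed point is removed. Hence $\Delta_{\tilde B}\setminus\tilde B_o$ is connected. It is a covering of $\Delta_B\setminus B_o$ with a section, so $\tilde B\ra B$ has degree one. Thus the distinguished section extends modulo every $n$. The obstruction lies in the finitely generated group $H^1(\Delta_B,\Delta_B\setminus B_o;\Lambda_0)$, so it vanishes.

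\medskip

For a trivial class we have a proper map $f\colon B\ra E'$ with connected fibers, where $E'$ is a surface of the same kind as $E$. There are two maps $z_0,z_1\colon E\ra B$ over $E'$, and the class is $z_1^*a-z_0^*a$. As before, $\cP(a)$ extends to $B$. For $y\in\Delta_{E'}\setminus E'_o$, the distinguished section along $f^{-1}(y)$ extends to the preimage of a neighborhood of $y$. Hence $\cP(a)$ is trivial on every fiber over the connected dense open set where $f$ is a fiber bundle. Transport along these fibers gives an isomorphism $z_0^*\cP(a)\simeq z_1^*\cP(a)$ outside a proper analytic subset of $E$, and it extends to $E$. By the preceding local description, it matches the distinguished sections. So $z_1^*a-z_0^*a$ is split.
\end{proof}

\begin{proof}[Proof of Lemma \ref{monodromy}]
Let $C'\in S_{g-1,d-1}$ be general and let $\ell$ be a general tangent line. Consider the first order deformations of $C'\cup\ell$ that preserve the analytic type of all singularities. They lie in the ideal of $C'\cap\ell$, so they are deformations of the pair $(C',\ell)$ that preserve the nodes and the tangency. These have dimension $3d+g-4=\dim S_{g,d}-3$. Therefore the curves that preserve all the nodes induce a versal deformation of the tacnode.

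It follows that $H_1(C,\mathbb{F}_2)=H_1(C',\mathbb{F}_2)\oplus A$, where $A$ is a symplectic plane, and that the monodromy group contains $\mathrm{SL}(A)$. Move $\ell$ to a secant through nearby points $x_1,x_2$, and let $n\in A$ be the vanishing cycle of these two nodes. Moving $x_1$ around a loop of class $v$ in $C'$ adds $v$, modulo $n$, to each $a\in A$ with $a\cdot n=1$. So the orbit of $n$ contains $v+a$ for all $v\in H_1(C',\mathbb{F}_2)$ and all non-zero $a\in A$. By the Picard-Lefschetz formula, the orbit contains the sum of any two of its elements with intersection number $1$. Every non-zero $u\in H_1(C',\mathbb{F}_2)$ is such a sum, namely $(v+a)+(v+u+a)$ with $v\cdot u=1$.
\end{proof}

\section{Reduction to the Fano cycle.}\label{SecThree}

In this section we prove Proposition \ref{three}. Let $C_0$ be the generic plane quintic, with a cover whose Prym variety is the intermediate Jacobian of a cubic threefold. We use the following facts.

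The surfaces $V_0,V_1$ are translates of the Fano surface and of its negative, [Be82]. The fiber of the Prym map through $C_0$ has dimension $2$, [DS, Part V]. The monodromy of $H$ is Zariski dense in $\mathrm{Sp}_{10}$, [Be86b]. Hence the primitive part $\bU\subset\wedge^5H$ is absolutely irreducible on every variety dominating the moduli space of cubics. As $\bU^{5,0}\ne0$, it does not occur in any polarizable variation of Hodge level at most $3$.

In particular, the primitive part of a class in $\cH^{1,5}$ is constant along any curve over which $C_0$ is constant. So it vanishes for trivial classes. It has a Griffiths infinitesimal invariant $\delta$, which lies in the cohomology of
\begin{equation}\label{koszul}
\bU^{3,2}\ra\Omega^1\otimes\bU^{2,3}\ra\Omega^2\otimes\bU^{1,4}.
\end{equation}
By the theorem of Collino, Naranjo and Pirola [CNP, Sec.~5], $\delta(e(C_0))\ne0$.

\subsection{Lines attached at three points}
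Define $C_k$ by attaching a line to $C_{k-1}$ at three points, as in Section \ref{Line}. We choose $x_1,x_2,x_3$ so that they can tend to one and the same lift of a flex of $C_{k-1}$. Let $K_k$ be an algebraic closure of $\mathbb{C}(S_{2k+6,k+5})(u_1,u_2,\ldots)$, where the $u_i$ are independent variables.

Extend the lexicographic valuation in $t_1,t_2,t_3$ to a valuation $v$ of $K_k$, keeping the $u_i$ independent. Any class over $K_k$ is defined on a model $(B,\Delta)$ on which $v$ has a center $b$. The values of the local equations of $\Delta$ give a map from $\Q^3$, the dual of the value group, to $T_b$. By Lemma \ref{ltlemma}(a) we obtain a well-defined map
$$\res_\sigma\colon\cH(C_k/K_k)\ra\cG(C_{k-1}).$$
To describe what it does to negligible classes, we need one more definition.

\begin{definition}\label{exceptional}
Let $C$ be one of the curves $C_k$. For $x_1,x_2,x_3\in\tC$, consider the complex of Section \ref{Leading} given by \eqref{data}, with $T_b=\Q^3\simeq\Sym^2I$. The \emph{exceptional} classes in $\cG(C)$ are the linear combinations of the following:
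\begin{enumerate}
\item[(i)] the coefficients of the component in $\cH\otimes I$ of an element $\beta\in\cH\otimes\wedge(I\oplus I^*)$ of height $-1$ with $D_\alpha\beta=0$, where the $x_i$ lie over three of the points cut by a generic line;
\item[(ii)] the classes $\res_\sigma\gamma$, where $\gamma$ is a cocycle of height zero and the $x_i$ are independent generic points.
\end{enumerate}
Genericity is meant over the field of moduli of $C$.
\end{definition}

The three lemmas below are proved in the next subsection.

\begin{lemma}\label{tube}
The map $\res_\sigma$ sends trivial classes to exceptional classes, and movable classes to sums of exceptional and movable classes.
\end{lemma}

\begin{lemma}\label{quinticexc}
An exceptional class of bidegree $(1,5)$ on $C_0$ has zero primitive part.
\end{lemma}

\begin{lemma}\label{quinticmov}
If $a$ is a movable class of bidegree $(1,5)$ on $C_0$, then $\delta(a)=0$.
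\end{lemma}

\begin{proof}[Proof of Proposition \ref{three}]
Compose $v$ with a valuation of its residue field that is trivial on $K_{k-1}$, has residue field $K_{k-1}$, and sends $x_1,x_2,x_3$ to the same lift of a flex. In this limit $\alpha=0$, because $\sum\phi_i=0$. So the residue along $\sigma$ is a map
$$\varphi_k\colon\cH^{s,j}(C_k/K_k)\ra\cH^{s-1,j-1}(C_{k-1}/K_{k-1})$$
with no ambiguity. By Lemma \ref{ltlemma}(b), it agrees with $\res_\sigma$ modulo trivial classes.

Near this limit, $C_k$ is the connected sum of $C_{k-1}$ and a surface of genus two. Thus $\bH=H'\oplus H''$, and $\varphi_k$ is a slant product in the second factor. If a point $x$ specializes to a point $\bar x$ of $\tC_{k-1}$ not lying over the flex, then the limit of $h_x$ is $h_{\bar x}$, with coefficients in $H'$. Hence $\varphi_k$ commutes with multiplication and with contraction by $h_x$.

Put $\Phi_k=\delta\circ\varphi_1\circ\cdots\circ\varphi_k$ on $\cH^{k+1,k+5}(C_k/K_k)$. We claim that $\Phi_k$ kills trivial, movable and exceptional classes. For $k=0$ this follows from Lemmas \ref{quinticexc} and \ref{quinticmov}. Suppose that it holds for $k-1$. By Lemma \ref{tube}, $\Phi_k$ kills trivial and movable classes. In particular it is defined on $\cG(C_k)$.

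To evaluate $\Phi_k$ on an exceptional class, we may therefore embed the field of definition of $\beta$ or $\gamma$ into $K_k$ in any way that is the identity on the algebraic closure of the field of moduli. A line whose coefficients are among the $u_i$ meets $C_k$ in $k+5$ points, five of which specialize all the way to $C_0$. Choose the embedding so that the $x_i$ lie over points of this kind, on one line in case (i) and on three independent lines in case (ii). This is possible because the variety of ordered collinear triples is irreducible.

Now apply $\varphi_1\circ\cdots\circ\varphi_k$ to the coefficients of $\beta$ or $\gamma$. This commutes with $D_N$ and $D_\alpha$. So it turns our class into an exceptional class on $C_0$, and the claim follows.

By the claim and Lemma \ref{reslemma}(a), $\Phi_k(e(C_k))$ is a non-zero multiple of $\delta(e(C_0))$. Universal classes are movable here, since $\rho<0$. Hence $e(C_k)$ is not negligible.
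\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma \ref{tube}]
The stable curves $C_{k-1}\cup\ell$ have three moduli fewer than $C_k$. As in the proof of Proposition \ref{two}, take a chart $M$ at their generic point, and pass to a ground field over which that point is a closed point $o$. Here we use the residue field of $v$. Let $t_1,t_2,t_3$ be the equations of the three nodes on $M$.

Let $B\ra M$ be smooth, with $\Delta=\{t_1t_2t_3=0\}$ a simple normal crossing divisor, and let $a\in\cH(B\setminus\Delta)$. Call $b\in B$ \emph{full} if the map $T_b\ra\Q^3$, $w\mapsto(w(t_i))$, is surjective. The full points form a closed union of strata $Z$, which contains the centers of $v$.

For $b\in Z\cap B_o$, let $r(b)$ be the residue of $a$ along a lift of $\sigma$ to $T_b\otimes I^*$. Modulo exceptional classes it does not depend on the lift. Indeed, if $w\in T_b$ maps to zero in $\Q^3$, then the contraction of $\lt_ba$ with $w$ is a cocycle of height $-1$. Its part of degree zero in $T_b^*$ is an element $\beta$ as in Definition \ref{exceptional}(i). By Lemma \ref{ltlemma}(b), $r(b)$ is therefore constant modulo exceptional classes on each connected component of $Z\cap B_o$.

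Through a full point there is an arc $A$, not contained in $\Delta$, whose vector of orders $(\mathrm{ord}_At_i)$ avoids the finitely many proper subspaces of $\Q^3$ that are images of some $T_b$. Consider a subvariety of $B\times_{\mathbb{A}^3}A$ that is flat over $A$. Each point of its special fiber is the center of an arc with a proportional vector of orders, so it is full.

A trivial class has the form $a(z_1)-a(z_0)$, where $z_0,z_1$ are rational sections of a proper map $B\ra E$ with connected fibers. Choose the arc through the center of $v$ on a model where both sections are defined. The closure of the generic fiber over the arc has a connected special fiber. It lies in $Z\cap B_o$ and contains the centers of $z_0$ and $z_1$. So the residue is exceptional.

For a movable class, $B$ is proper over $M$, and its Stein factorization $\bar B$ has dimension at least $4$. Choose the arc through the center $b_0$ of $v$. The fibers of $\bar B\ra\mathbb{A}^3$ have positive dimension at every point. Hence, in the geometric generic fiber of $B\times_{\mathbb{A}^3}A$, the point given by the arc is joined by a chain of complete curves, all contracted in $\bar B$, to a curve that is not contracted. Take closures over a finite cover of $A$. The last curve gives a surface whose Stein factorization over $M\times A$ is flat over $A$, so that its special fiber has no isolated points. It follows that the component of $b_0$ in $Z\cap B_o$ meets a curve $\Theta\subset Z$ that is not contained in $B_o$.

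Along $\Theta$ the stable curve consists of a smooth curve and a line attached at three points, and it has more moduli than at $o$. So either the smooth component has more moduli than $C_{k-1}$, or it is generic in the same locus and the three points are independent generic points. By Lemma \ref{ltlemma}(b), the residue at the point where $\Theta$ meets our component is movable in the first case and exceptional of kind (ii) in the second.
\end{proof}

\begin{proof}[Proof of Lemma \ref{quinticexc}]
We may assume that $\beta$ and $\gamma$ have exterior degree $6$ in $H\oplus I\oplus I^*$, and cohomological degrees $1$ and $2$ respectively, where $T_b^*$ counts as degree one.

In case (i), let $X$ be the smooth curve traced by $(x_1,x_2,x_3)$ as the line moves in a generic pencil. In case (ii), let $X=\tC_0\times\tC_0$ be the surface traced by $(x_1,x_2)$. For a suitable algebraically closed field $K$, our element is defined over a finite extension of $K(X)$. Averaging over its conjugates does not change the primitive parts, so we may assume that it is defined over $K(X)$. Spread $X$ to $f\colon\mathcal{X}\ra Q$, and extend the coefficients to $\mathcal{X}$. The equations $D_\alpha\beta=0$ and $D\gamma=0$ then hold modulo Gysin images from desingularized divisors, which we may assume to be smooth over $Q$.

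Split $Rf_*\Q$ by means of sections of the curves and the K\"unneth formula. Let $\bL$ be a local system on $Q$ built from $H$. A class $u\in H^m(\mathcal{X},\bL)$ has a component in $H^1(Q,R^{m-1}f_*\Q\otimes\bL)$. Project it to the isotypic part
$$H^1(Q,\bU)\otimes\mathrm{Hom}(\bU,R^{m-1}f_*\Q\otimes\bL).$$
Fix a linear form on $H^1(Q,\bU)$, a point $q\in Q$ and a non-zero vector $u_0\in\bU_q$. Evaluating, we obtain $\hat u\in H^{m-1}(X)\otimes\bL_q$. For $u\in\cH^{1,5}$, $\hat u$ is $u_0$ times the value of the linear form on the primitive part of $u$. For $u\in\cH^{1,3}$ it is zero.

This operation has two properties. First, $\widehat{h_x\cup u}=\pm(h_x|_X)\cup\hat u$. Second, if $u$ is one of the Gysin images above, then $\hat u$ is a combination of divisor classes of $X$ with coefficients in $\bL_q$; in particular it is zero for $m=2$. Indeed, the remaining terms involve one of the following: the component of $h_x$ in $H^1(Q,H)$, the failure of the splitting of a family of curves to be multiplicative, or its failure to commute with a Gysin map. Each such term is the image, under a morphism of local systems, of a class in $H^1(Q,\mathbb{M})$, where $\mathbb{M}$ is a tensor product of at most three variations of weight one. As $\bU$ does not occur in $\mathbb{M}$, these terms disappear.

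\medskip

\emph{Case} (i). We have $\hat\beta=\phi\wedge u_0$ for some $\phi\in I$, and we must show that $\phi=0$. Let $y_1,y_2\in H_q$ be the values of $h_{x_1}-h_{x_3}$ and $h_{x_2}-h_{x_3}$ on a loop in $X$. The equation gives
$$\phi_1\wedge\phi\wedge\partial_{y_1}u_0+\phi_2\wedge\phi\wedge\partial_{y_2}u_0=0.$$
So it suffices to see that the pairs $(y_1,y_2)$ span $H_q\oplus H_q$. If not, then by the absolute irreducibility of $H$ some non-trivial integral combination $\sum n_i\psi(x_i)$ is constant on $X$. The pencil has monodromy group $S_5$. Hence there is a point of $X$ where $x_i$ collides with one of the two unmarked points on a tangent line. At that point the other two marked points have zero derivative, while $\psi(x_i)$ does not. Thus $n_i=0$ for each $i$, a contradiction.

\medskip

\emph{Case} (ii). Let $u_0$ be the volume element of a Lagrangian subspace of $H_q$, and let $y_1,y_2$ be independent vectors in a complementary Lagrangian. Then $[y_1y_1]\partial_{y_2}u_0\ne0$. View $y_i$ as an anti-invariant $1$-cycle on the $i$-th factor of $X$. Since $\mathrm{End}(P)=\mathbb{Z}$ and $y_1\cdot y_2=0$, all divisor classes vanish on $y_1\times y_2$.

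Let $\gamma_j$ be the part of $\gamma$ of degree $j$ in $T_b^*$, and let $A_i$ be the value of $\hat\gamma_0$ on $y_i$. For $w\in T_b=\Sym^2I$ we have $\hat\gamma_1(w)=G(w)\wedge u_0$, where $G\colon\Sym^2I\ra I$ is linear. After rescaling $G$ by a non-zero constant, the equations $D_\alpha\gamma_0=0$ and $D_N\gamma_0+D_\alpha\gamma_1=0$ give
\begin{equation}\label{cocycle}
[y_1\phi_1]A_2=[y_2\phi_2]A_1,\qquad[w]A_i=[y_i\phi_i]\big(G(w)\wedge u_0\big).
\end{equation}
The vectors $y_1,y_2,\phi_1,\phi_2$ are pairwise orthogonal. For such vectors all exterior multiplications and contractions anticommute. So the operators $[uv]$ commute, and
$$2[uv][uv']=-[uu][vv'].$$
Applying $[y_1\phi_2]$ to the first equation in \eqref{cocycle}, we get
$$[y_1y_1][\phi_1\phi_2]A_2=[y_1y_2][\phi_2\phi_2]A_1.$$
Substitute the second equation, and use $2[y_1y_2][y_1\phi_1]=-[y_1y_1][y_2\phi_1]$. The result is
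$$\big(2\phi_2\wedge G(\phi_1\phi_2)+\phi_1\wedge G(\phi_2^2)\big)\wedge[y_1y_1]\partial_{y_2}u_0=0.$$
Thus the cubic form $\phi\mapsto\phi\wedge G(\phi^2)$, viewed as a linear form on $\Sym^3I$, vanishes on $\phi_1\phi_2^2$.

This conclusion concerns only the primitive parts of the coefficients of $\gamma_1$. By symmetry it holds for every $\phi_i\phi_j^2$ with $i\ne j$. These products span $\Sym^3I$, so the cubic form is zero. The cycles in $\Sym^2I\otimes I^*$ are spanned by the tensors $\phi^2\otimes\omega$ with $\omega(\phi)=0$. Therefore $G$ pairs to zero with $\sigma$, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{quinticmov}]
We follow the infinitesimal method of [No, 7.5]. Let $W=H^{0,1}$. Then $\bU^{j,5-j}$ is the space of polynomials on $\Sym^2W$ spanned by the $j\times j$ minors, and a tangent vector to $\mathcal{A}_5$ acts by differentiation. The tangent space $T_0\subset\Sym^2W$ to the locus of cubic threefolds has dimension $10$. Its annihilator is spanned by the partial derivatives of the cubic form, see [CNP, Sec.~3].

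Let $T\supset T_0$ be a subspace, and let $q_1,\ldots,q_m$ be a basis of its annihilator. We view the $q_i$ both as linear forms on $\Sym^2W$ and as quadrics on $W$. These quadrics are algebraically independent. So a polynomial that is constant along $T$ and vanishes on the Veronese cone $\{x^2\}$ is zero. Hence
\begin{equation}\label{inj}
\bU^{j,5-j}\ra T^*\otimes\bU^{j-1,6-j}\ \text{ is injective for }j\ge2.
\end{equation}

Suppose that $T\ne T_0$, so $m\le4$. We claim that \eqref{koszul} is exact for $\Omega^1=T^*$. The Hessian of a general cubic threefold is an irreducible quintic, since it is singular only along a curve, [AR, App.~IV; BFP]. A common factor of the maximal minors of the matrix $(\partial q_i/\partial x_j)$ would divide the Hessian and have degree at most $4$. Therefore the $dq_i$ are independent outside a subset of codimension two.

It follows that a homogeneous polynomial $R$ on $W$ with $dR=\sum R_i\,dq_i$ is a polynomial in the $q_i$. Indeed, $\sum dR_i\wedge dq_i=0$, so by Cartan's lemma each $R_i$ has the same property. Now use induction on the degree and Euler's formula.

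A cocycle in $T^*\otimes\bU^{2,3}$ is the differential along $T$ of a cubic form $G$ on $\Sym^2W$. Its coefficients vanish on the Veronese cone, so the differential of $G$ at $x^2$ is $\sum R_i(x)q_i$ for some polynomials $R_i$. By the last paragraph, after subtracting a polynomial in the $q_i$ from $G$ we may assume that $G(x^2)=0$. Then all $R_i$ vanish. So $G$ is singular along the Veronese cone, and therefore vanishes on its secant variety. The ideal of that variety is generated by the $3\times3$ minors. Thus $G\in\bU^{3,2}$, which proves the claim.

Now let $a$ be the restriction of a class on $B$, where $B$ has more than $12$ moduli. Near $C_0$ the fibers of the Prym map have dimension at most $2$. So the period map of $B$ has generic rank at least $11$, and the images of its differential have a limit $T$ that strictly contains $T_0$. By semicontinuity, \eqref{koszul} is exact at the generic point of $B$. Here \eqref{inj} for $j=2$ shows that cocycles vanish on the kernel of the period map.

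By \eqref{inj} for $j=3$, the image of $\bU^{3,2}$ in $\Omega^1_B\otimes\bU^{2,3}$ is a subbundle near $C_0$. A local representative of the infinitesimal invariant lies in this subbundle generically, and hence everywhere. Restricting to the quintics, we get $\delta(a)=0$.
\end{proof}

\begin{thebibliography}{SGA2}

\bibitem[AR]{AR} A. Adler and S. Ramanan, \emph{Moduli of abelian varieties}, Lecture Notes in Math. 1644, Springer, 1996.

\bibitem[Ar]{Ar} M. Arap, \emph{Algebraic cycles on Prym varieties}, arXiv:0910.3931.

\bibitem[Be82]{Be82} A. Beauville, \emph{Sous-vari\'et\'es sp\'eciales des vari\'et\'es de Prym}, Compositio Math. 45 (1982).

\bibitem[Be86a]{Be86a} A. Beauville, \emph{Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Math. Ann. 273 (1986).

\bibitem[Be86b]{Be86b} A. Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, in Lecture Notes in Math. 1194, Springer, 1986.

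\bibitem[BFP]{BFP} D. Bricalli, F. F. Favale and G. P. Pirola, \emph{On the Hessian of cubic hypersurfaces}, arXiv:2305.10871.

\bibitem[Ce]{Ce} G. Ceresa, \emph{$C$ is not algebraically equivalent to $C^-$ in its Jacobian}, Ann. of Math. 117 (1983).

\bibitem[CNP]{CNP} A. Collino, J. C. Naranjo and G. P. Pirola, \emph{The Fano normal function}, J. Math. Pures Appl. 98 (2012); arXiv:1109.1456.

\bibitem[DS]{DS} R. Donagi and R. Smith, \emph{The structure of the Prym map}, Acta Math. 146 (1981).

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{Irreducibility and monodromy of some families of linear series}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987).

\bibitem[Fa]{Fa} N. Fakhruddin, \emph{Algebraic cycles on generic abelian varieties}, Compositio Math. 100 (1996).

\bibitem[FL]{FL} W. Fulton and R. Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. 146 (1981).

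\bibitem[GK]{GK} G. van der Geer and A. Kouvidakis, \emph{The rank-one limit of the Fourier-Mukai transform}, Doc. Math. 15 (2010).

\bibitem[GG]{GG} M. Green and P. Griffiths, \emph{Algebraic cycles and singularities of normal functions}, in Algebraic cycles and motives, Vol.~1, Cambridge Univ. Press, 2007.

\bibitem[Ha]{Ha} J. Harris, \emph{On the Severi problem}, Invent. Math. 84 (1986).

\bibitem[No]{No} M. Nori, \emph{Algebraic cycles and Hodge theoretic connectivity}, Invent. Math. 111 (1993).

\bibitem[Ra]{Ra} Z. Ran, \emph{On subvarieties of abelian varieties}, Invent. Math. 62 (1981).

\bibitem[Re]{Re} S. Recillas, \emph{Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves}, Bol. Soc. Mat. Mexicana 19 (1974).

\bibitem[Sa]{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem[Se]{Se} E. Sernesi, \emph{On the existence of certain families of curves}, Invent. Math. 75 (1984).

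\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[Vo]{Vo} C. Voisin, \emph{Infinitesimal invariants for cycles modulo algebraic equivalence and $1$-cycles on Jacobians}, Algebr. Geom. 1 (2014); arXiv:1304.4095.

\end{thebibliography}

\end{document}
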